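\documentclass[aps,pre,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Disordered Asymmetric Simple Exclusion Process:\\
Exact Criterion for Particle-Hole Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the exclusion process on a ring whose bonds have quenched forward and backward jump rates $p_i$ and $q_i$. When backward jumps are forbidden, the steady-state current is known to be the same with $N$ particles as with $N$ holes. We determine all classes of disorder that have this symmetry. It holds for every arrangement of the allowed bonds if and only if either the ratio $q_i/p_i$ or the difference $p_i-q_i$ is the same for all of them. In these two cases it extends to all cumulants of the current and to the whole relaxation spectrum. In every other case it is already broken by two particles on a ring with three identical impurity bonds. The proof of the last statement maps the two-particle steady state exactly onto a first-passage problem for two independent walkers.
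\end{abstract}

\maketitle

A lattice gas driven around a ring settles into a steady state that carries a current and violates detailed balance~\cite{SZ}. If the jump rates contain quenched disorder, the weights of this state are in general unknown, and most of our knowledge comes from simulations and mean-field theory~\cite{TB,Barma}. Exact symmetries of the current are valuable here, because they can hold even when the weights show no sign of them.

One such symmetry was found by Tripathy and Barma~\cite{TB} in simulations of the totally asymmetric process. For any given sample, the current is unchanged when the particles are replaced by holes. Kolwankar and Punnoose~\cite{KP} expressed the steady state formally through a matrix inverse and gave an algebraic argument for the symmetry. Goldstein and Speer~\cite{GS} gave a probabilistic proof. An equivalent result, for more general waiting times, is known for closed tandem queues with blocking~\cite{DT,DLT}. All of these works prove the symmetry only when backward jumps are forbidden.

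Less is known when particles move both ways. (i)~Sakai and Akimoto~\cite{SA} recently proposed a uniform ratio of backward to forward rates as the criterion for symmetric transport. They showed that particle-hole exchange is then equivalent to reversal of the bias, and supported the symmetry itself by mean-field calculations and simulations. (ii)~For a uniform ratio the bond operators represent the affine Temperley-Lieb algebra. The relations between its spin-chain modules~\cite{MS,PS}, and the color-position symmetry of Ref.~\cite{BB}, are closely related to the symmetry in that case. These algebraic tools do not apply once the ratio varies, and they do not say when the symmetry must fail.

In this work we prove a necessary and sufficient condition. The criterion of Ref.~\cite{SA} is sufficient, and exactly one further class of disorder has to be added to it. The main new result is that there are no others. This holds for bonds of any strength, including symmetric bonds, one-way bonds and bonds biased against the flow.

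\medskip
\noindent{\bf Definition of the model:}
The ring has $L\ge3$ sites, each holding at most one particle. Bond $i$ joins sites $i$ and $i+1$. A particle crosses it to the right at rate $p_i>0$ and to the left at rate $q_i\ge0$, provided that the target is empty. We call $(p_i,q_i)$ the \emph{type} of the bond and write
\[
s_i=p_i+q_i,\qquad d_i=p_i-q_i,\qquad r_i=q_i/p_i .
\]
Let $W_N(z)$ be the matrix of transition rates for $N$ particles, with minus the escape rates on the diagonal, in which a jump to the right (left) across bond $L$ is given the weight $z$ ($z^{-1}$). Its largest eigenvalue generates the long-time cumulants of the current. The derivative of this eigenvalue at $z=1$ is the steady-state current $J_N$.

Exchanging particles with holes and reflecting the lattice shows that $J_{L-N}$ equals $J_N$ for the ring with the same types listed in reverse order. Particle-hole symmetry is therefore the same as invariance under this reversal.

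\medskip
\noindent{\bf Theorem.} \emph{For any set $S$ of bond types the following are equivalent.}
\begin{enumerate}
\item[(a)] \emph{Either $q/p$ is constant on $S$ (uniform bias) or $p-q$ is constant on $S$ (uniform drift).}
\item[(b)] \emph{On every ring built from $S$, the matrices $W_N(z)$ and $W_{L-N}(z)$ have the same characteristic polynomial for all $N$ and $z\neq0$.}
\item[(c)] \emph{On every ring built from $S$, $J_N=J_{L-N}$ for all $N$.}
\item[(d)] \emph{$J_2=J_{L-2}$ on every ring in which three bonds have one type from $S$ and all the others have a second type from $S$.}
\end{enumerate}

The current is continuous in the rates. Hence, for independent random bonds, the symmetry holds almost surely for all $L$ and $N$ exactly when the support of their distribution satisfies (a). Clearly (b) implies (c), and (c) implies (d). We first show that (a) implies (b), and then that (d) implies (a).

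\medskip
\noindent{\bf The two symmetric classes:}
Let $\overline W_N(z)$ describe $N$ particles that jump to the left at rate $p_i$ and to the right at rate $q_i$, with weight $z$ for a leftward crossing of bond $L$. This is $W_{L-N}(z)$ written in terms of holes.

The matrices $W_N$ and $\overline W_N^{\,T}$ have the same off-diagonal entries. In the configuration $\sigma\in\{0,1\}^L$ their diagonal entries differ by $\sum_i d_i(\sigma_i-\sigma_{i+1})$. For uniform drift this vanishes, which gives (b).

For uniform bias $r_i=r$ we use the oscillator algebra of the matrix product method~\cite{DEHP,Sandow}. On states $|n\rangle$, $n\ge0$, set $U|n\rangle=|n+1\rangle$, $D|n\rangle=(1-r^n)|n-1\rangle$ and $K|n\rangle=n|n\rangle$, with $D|0\rangle=0$. Then
\begin{equation}
DU-1=r(UD-1). \label{alg}
\end{equation}
Put $\Gamma_{00}=\Gamma_{11}=1$, $\Gamma_{10}=U$ and $\Gamma_{01}=D$. For large $z$ and $N$-particle configurations $\sigma,\sigma'$ define
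\[
\Omega(\sigma,\sigma')={\rm Tr}\big[z^{-K}\,\Gamma_{\sigma_1\sigma_1'}\cdots\Gamma_{\sigma_L\sigma_L'}\big].
\]
We claim that, bond by bond,
\begin{equation}
W_N(z)\,\Omega=\Omega\,\overline W_N(z)^T . \label{sim}
\end{equation}
Take a bond $i\ne L$ and divide out $p_i$. If $\sigma$ or $\sigma'$ equals $00$ or $11$ on this bond, exchanging the two entries of the other does not change $\Omega$, and both sides give zero. In the remaining cases the two sides replace the factors at $i$ and $i+1$ as follows:
\[
\begin{array}{c|cccc}
(\sigma;\sigma') & (10;10)&(01;01)&(10;01)&(01;10)\\ \hline
\text{left side} & DU-1& r(UD-1)&1-UD&r(1-DU)\\
\text{right side}& r(UD-1)&DU-1&1-UD&r(1-DU)
\end{array}
\]
These agree by Eq.~(\ref{alg}). For bond $L$ we move $z^{-K}$ past the first factor and use the cyclicity of the trace. This produces a prefactor $z^{\sigma_1'-\sigma_1}$, whose change in a jump cancels the weight of that jump. The same table then applies.

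As $z\to\infty$ only $|0\rangle$ contributes to the trace. The limit of $\Omega$ has unit diagonal, and its entries vanish unless every partial sum of $\sigma'$ is at least the corresponding partial sum of $\sigma$. It is thus triangular, and $\Omega$ is invertible for large $z$. The characteristic polynomials in (b) agree for large $z$, and hence for all $z\ne0$. Unlike the transformation of Ref.~\cite{KP}, Eq.~(\ref{sim}) is a similarity, and $\Omega$ does not depend on the sample.

\medskip
\noindent{\bf Reduction to two independent walkers:}
From now on we assume that (d) holds and (a) fails, and we derive a contradiction.

The set $S$ contains two types that differ in both $r$ and $d$. To see this, take two types with different $r$. If they have the same $d$, any type with another $d$ differs from one of them in both respects. If one member of the pair has $q=0$, we call it the \emph{host}. Otherwise we take as host a member with $d\ne0$. We may then assume $d>0$, because reflecting the lattice exchanges $p$ and $q$ in both types and only changes the sign of every current. The other member is the \emph{impurity}. Rates without an index refer to the host, and primed rates to the impurity. Thus
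\[
0\le r<1,\qquad r'\ne r,\qquad d'\neq d,\qquad p',q'>0 .
\]
We write $m=1/d$.

Place impurities at a fixed finite set $X$ of bonds in a long ring. Let $P(x,y)$, for $x<y<x+L$, be the steady-state probability of finding two particles at $x$ and $y$, extended by $P(y,x+L)=P(x,y)$. For $1\le j-i\le L-1$, let $M(i,j)$ be the net current through bond $i$ that flows while the other particle is at one of the sites $i+2,\dots,j$. Then $M(i,i+1)=0$, $M(i,i+L-1)=J_2$, and
\begin{equation}
\begin{aligned}
p_iP(i,y)-q_iP(i+1,y)&=M(i,y)-M(i,y-1),\\
p_jP(x,j)-q_jP(x,j+1)&=M(x-1,j)-M(x,j).
\end{aligned}\label{stream}
\end{equation}
The first line is the definition of $M$. The second is the balance of probability for the states $(x,x+1),\dots,(x,j)$.

For $2\le j-i\le L-2$ the combination
\[
p_ip_jP(i,j)-q_ip_jP(i+1,j)-p_iq_jP(i,j+1)+q_iq_jP(i+1,j+1)
\]
can be evaluated from either line. Equating the results gives ${\cal L}M(i,j)=0$. Here ${\cal L}$ is the generator of two \emph{independent} walkers on the bonds, each stepping from $i$ to $i-1$ at rate $p_i$ and to $i+1$ at rate $q_i$. Hence $M=J_2H$, where $H(i,j)$ is the probability that the gap $j-i$ reaches $L-1$ before it reaches $1$. (The passage from $P$ to $M$ is the usual duality of planar networks.)

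Write $P(x,x+1)=J_2c_x$ and $H_x=H(x-1,x+1)$. Eliminating $P(x,x+2)$ from Eq.~(\ref{stream}) gives
\[
c_x=\frac{H_x}{p_{x+1}}+\frac{r_{x+1}H_{x+1}}{p_x}+r_xr_{x+1}c_{x+1}.
\]
By iteration, $c_x=\sum_{y\ge x}C_{xy}H_y$. The coefficient $C_{xy}\ge0$ depends only on the bonds $x,\dots,y+1$, and $C_{xy}=O(r^{2(y-x)})$. When $r=0$, bounds of this kind mean finite support.

We need three one-particle quantities, the bounded solutions of
\begin{gather*}
p_x\mu_x-q_x\mu_{x+1}=1,\qquad p_xg_x-q_{x-1}g_{x-1}=1,\\
p_x\psi_x-q_{x-1}\psi_{x-1}=p_xg_x^2+q_{x-1}g_{x-1}^2 .
\end{gather*}
Away from $X$ they approach $m$, $m$ and $sm^3$ exponentially fast. On the ring let $T=\sum g_x$ and $V=\sum\psi_x$. Summation by parts shows that also $T=\sum\mu_x$.

The sum $\mu_{i+1}+\dots+\mu_j$ is a martingale for the walkers. It equals $\mu_j$ when the gap is $1$, and $T-\mu_i$ when the gap is $L-1$. Optional stopping shows that $H_y=O(1/L)$ uniformly in $y$, and that
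\[
\lim_{L\to\infty}TH_y=f_y\equiv\mu_y+\mu_{y+1}-{\mathbb E}_y\,\mu_\zeta .
\]
In the limit the walkers live on the infinite line. Under ${\mathbb E}_y$ they start at $(y-1,y+1)$, and they stop at their first \emph{contact}, at $(\zeta-1,\zeta)$. Contact is certain, because they drift to the left into the pure host, where the gap is a symmetric random walk.

To extract the current, let $\phi(x+1)-\phi(x)=g_x$, $\chi(x+1)-\chi(x)=\psi_x$ and $\ell=\phi(y)-\phi(x)$. In the steady state the observables $\phi(x)+\phi(y)$ and $\chi(x)+\chi(y)+\ell(T-\ell)$ grow at the mean rates $J_2T$ and $J_2V$. The generator of two noninteracting particles maps them to $2$ and $0$. Subtracting the two forbidden jumps at each contact, we obtain
\[
\frac2{J_2}=T+\sum_xc_xd_xg_x,\qquad
V=\sum_xc_x\big[s_xg_x(T-g_x)-d_x\psi_x\big].
\]
Now $c_x=O(1/L)$, and $s_xg_x^2+d_x\psi_x-2ms_xg_x$ decays exponentially away from $X$. The second identity therefore gives $\sum c_xs_xg_x=V/(T-2m)+O(L^{-2})$. Inserting this in the first,
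\begin{equation}
\frac2{J_2}=T+\frac ds\,\frac{V}{T-2m}+\frac{\kappa F(X)}{T}+o(1/L), \label{current}
\end{equation}
where $\kappa=d'-s'd/s=2(p'q-pq')/s\ne0$ and
\[
F(X)=\sum_y\beta_yf_y,\qquad \beta_y=\sum_{x\in X,\,x\le y}g_xC_{xy}.
\]

Up to exponentially small terms, $T=Lm+T_X$ and $V=Lsm^3+V_X$ with constants $T_X$ and $V_X$. Compare the terms of order $1$ and $1/L$ in Eq.~(\ref{current}). If $X$ has three elements, (d) forces $T_X$, and then $(d/s)V_X+\kappa F(X)$, to be the same for $X$ and its mirror image. For two groups of impurities a distance $n$ apart, $V_X$ is additive up to $O(e^{-cn})$. Here and below $c$ denotes a positive constant. Hence, for every fixed $h\geq1$,
\begin{equation}
F(\{0,h,h+n\})-F(\{0,n,n+h\})=O(e^{-cn}). \label{mirror}
\end{equation}

\medskip
\noindent{\bf Interaction of distant impurities:}
We use two standard bounds for a biased walker. The probability that it ever gets $n$ steps to the right of its starting point is $O(r^n)$. The probability that it strays by a fixed fraction of $n$ from its mean path, within a time of order $n$, is $O(e^{-cn})$. A bounded number of impurities changes only the constants.

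Let $u_X(i,j)$ be the mean of $\mu_\zeta-m$ for walkers started at $(i,j)$, with impurities at $X$ only. The data $\mu_\zeta-m$ vanish to the right of $X$ and decay exponentially to the left. Two consequences follow. First, $u_X(y-1,y+1)\to0$ as $y\to+\infty$. Second,
\begin{equation}
u_X(i,j)=O(e^{-c(|i|+|j|)})\quad\text{outside the cone } j-i\le (i+j)/2, \label{cone}
\end{equation}
since walkers started outside the cone meet far to the left of $X$, except with exponentially small probability.

Now add a second finite set $Y$, shifted by $n$. Both $\mu-m$ and $\beta$ are additive up to $O(e^{-cn})$. Apart from events of exponentially small probability, walkers that start near $X$ do not reach $Y+n$, and walkers that have reached $X$ do not return to meet near $Y+n$. The only remaining cross term pairs the weights $\beta$ of $Y+n$ with the data $\mu-m$ of $X$. The Markov property, applied halfway between the two sets, gives
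\begin{equation}
F\big(X\cup(Y+n)\big)=F(X)+F(Y)-\sum_y\beta_y\,{\mathbb E}_y^{(n)}u_X(i+n,j+n)+O(e^{-cn}). \label{cross}
\end{equation}
In the last sum $\beta$ and the walkers belong to $Y$ alone. The symbol ${\mathbb E}_y^{(n)}$ means that the walkers are stopped when $i+j=-n$, and that paths with an earlier contact count as zero.

We evaluate this sum with exact one-walker solutions. Let $\varepsilon(\xi)=p/\xi+q\xi-s$. For a given impurity set, let $e_\xi$ be the solution of
\[
p_ie(i-1)-s_ie(i)+q_ie(i+1)=\varepsilon(\xi)e(i)
\]
that equals $\xi^i$ to the right of the set. Let $e^*_\xi$ be the solution of the transposed equation that equals $\xi^{-i}$ to the left of the set. On the opposite sides they have the forms
\[
e_\xi(i)=a(\xi)\xi^i+b(\xi)\tilde\xi^{\,i},\qquad
e^*_\xi(i)=a(\xi)\xi^{-i}+b^*(\xi)\tilde\xi^{-i},\qquad \tilde\xi=\frac1{r\xi}.
\]
The second terms are absent if $r=0$. The same $a$ occurs twice because the Wronskian $e^*(i)q_ie(i+1)-e^*(i+1)p_{i+1}e(i)$ is constant. The coefficients are rational in $\xi$, with no nonzero poles except at $\xi=\tilde\xi$, and $a(1)=1$.

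On the curve $\varepsilon(\xi)+\varepsilon(\eta)=0$ put $Z=\xi\eta$, $A=a(\xi)a(\eta)$ and
\[
\Psi(i,j)=\frac{e_\xi(i)e_\eta(j)}{\eta}-\frac{e_\eta(i)e_\xi(j)}{\xi},\qquad
\Psi^*(i,j)=\eta\, e^*_\xi(i)e^*_\eta(j)-\xi\, e^*_\eta(i)e^*_\xi(j).
\]
Then ${\cal L}\Psi={\cal L}^T\Psi^*=0$. A subscript $0$ denotes the pure host. Both $\Psi_0$ and $\Psi^*_0$ vanish on the contact line $j=i+1$. To each impurity set we attach two amplitudes,
\begin{align}
I_X&=\sum_y\beta_y\big[\Psi(y-1,y+1)-{\mathbb E}_y\Psi(\zeta-1,\zeta)\big],\label{in}\\
O_X&=\sum_{{\bf v},{\bf w}}\big[\Psi^*({\bf v})R({\bf v},{\bf w})u_X({\bf w})-\Psi^*({\bf w})R({\bf w},{\bf v})u_X({\bf v})\big].\label{out}
\end{align}
Here $R$ denotes the jump rates of ${\cal L}$, ${\bf w}$ runs over the contact line, and ${\bf v}$ runs over the line $j=i+2$. Both amplitudes are analytic on the curve near $\xi=\eta=1$.

Take $\xi=\rho e^{-ik}$ and $\eta=\rho e^{ik}$, where $\rho=2p\cos k/(s+\Delta)$ and $\Delta=(s^2-4pq\cos^2k)^{1/2}$. These points lie on the curve, and $\rho$ decreases from $1$ to $0$ on $0\le k\le\pi/2$. A sine transform in $j-i-1$ gives the Green function of the pure-host walkers killed at contact:
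\[
G_0({\bf v},{\bf w})=\int_0^{\pi/2}\frac{dk}{2\pi\Delta}\,\Psi_0({\bf v})\Psi_0^*({\bf w}),
\]
valid when the coordinate sum of ${\bf v}$ is at least that of ${\bf w}$.

Let $\hat u$ be $u_X$ with its contact values replaced by zero, and put $\tau=-{\cal L}_0\hat u$ on $j-i\ge2$. Bounded solutions of the killed problem are unique, so $\hat u=G_0\tau$. The source $\tau$ is nonzero only where a walker sits on an impurity, or next to a contact point with $\mu\neq m$. By Eq.~(\ref{cone}) it decays exponentially in all directions. We fix $k_0>0$ so small that, for $k\le k_0$, the growth of $\Psi$ and $\Psi^*$ is slower than all the exponential decays used in this section. The range $k>k_0$ contributes an exponentially small amount, so as $i+j\to\infty$
\begin{equation}
\hat u(i,j)=\int_0^{k_0}\frac{dk}{2\pi\Delta}\,\Psi_0(i,j)\sum_{\bf w}\tau({\bf w})\Psi_0^*({\bf w})+O(e^{-c(i+j)}). \label{far}
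\end{equation}

The inner sum equals $O_X/A_X$. To see this, sum $\Psi^*{\cal L}u_X-u_X{\cal L}^T\Psi^*=0$ over the region $j-i\ge2$, $i+j\le t$. Only edges leaving the region survive, each with a term of the form in Eq.~(\ref{out}). The edges to the contact line give $O_X$ as $t\to\infty$, so the edges to $i+j=t+1$ give $-O_X$. The same summation for $\Psi_0^*$, ${\cal L}_0$ and $\hat u$ has no contact terms, and there the edges to $i+j=t+1$ give $-\sum\tau\Psi_0^*$. Inside the cone $\Psi^*-A_X\Psi_0^*$ is exponentially small, and outside it Eq.~(\ref{cone}) applies. This proves the claim.

Next apply optional stopping to the martingale $\Psi$ of the set $Y$. When $i+j=-n$, both walkers are far to the left of $Y$ except with exponentially small probability, and there $\Psi-A_Y\Psi_0$ is exponentially small. Hence $\sum_y\beta_y{\mathbb E}^{(n)}_y\Psi_0=I_Y/A_Y+O(e^{-cn})$. Since $\Psi_0(i+n,j+n)=Z^n\Psi_0(i,j)$, Eqs.~(\ref{cross}) and (\ref{far}) give
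\begin{equation}
F\big(X\cup(Y+n)\big)=F(X)+F(Y)-\int_0^{k_0}\frac{dk}{2\pi\Delta}\,\frac{O_XI_Y}{A_XA_Y}\,Z^n+O(e^{-cn}). \label{factor}
\end{equation}

From now on $B=\{0\}$ and $X=\{0,h\}$. The two sets in Eq.~(\ref{mirror}) are $X\cup(B+h+n)$ and $B\cup(X+n)$. The function $Z=\rho^2$ has a nondegenerate maximum $1$ at $k=0$. By Laplace's method, its $n$th power integrated against a nonzero analytic function decays only as a power of $n$. Equations~(\ref{mirror}) and (\ref{factor}) therefore force
\begin{equation}
Z^hO_XI_B=O_BI_X \label{key}
\end{equation}
identically near $\xi=\eta=1$, for every $h$. We now show that this is impossible.

\medskip
\noindent{\bf Host with backward jumps:}
Let $0<r<1$. As in the theory of walks in a quadrant~\cite{FIM}, we continue Eq.~(\ref{key}) along the curve to a point where it simplifies. Let $\eta$ increase from $1$ to $1/r$, and let $\xi$ be the root of $\varepsilon(\xi)=-\varepsilon(\eta)$ in $(0,1]$. At the end point $\xi=1$ again.

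On the contact line the leading terms of $\Psi$ and $\Psi^*$ cancel. Far from the impurities, what remains at $(\zeta-1,\zeta)$ is a combination of powers $w^{-|\zeta|}$, with $w=\tilde\xi\eta$, $\tilde\xi\tilde\eta$ or $\xi\tilde\eta$. For $\eta<1/r$ all three exceed $1$. This is clear for the first two. For the third, $\varepsilon(\tilde\eta)=\varepsilon(\eta)$ gives
\begin{equation}
\varepsilon(1/\tilde\eta)-\varepsilon(\xi)=s(\tilde\eta+1/\tilde\eta-2)>0, \label{third}
\end{equation}
and $\varepsilon$ is decreasing on $(0,1]$. We also have $Z<1/r$ and $\beta_y=O(r^{2y})$. Finally, $\mu_\zeta-m=\alpha r^{-\zeta}$ for $\zeta\le0$, where for the two sets
\[
\alpha_B=\frac{d-d'}{dp'}\ne0,\qquad \alpha_X=\alpha_B(1+r'r^{h-1}).
\]
The sums (\ref{in}) and (\ref{out}) thus continue meromorphically along the path, and Eq.~(\ref{key}) persists.

Let $\delta=1/r-\eta\to0$. Each $I$ has a finite limit, by dominated convergence. In each $O$, the terms containing $u({\bf w})=\mu_\zeta-m$ form a geometric series. Up to bounded terms they sum to
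\[
\alpha\,\frac{(\xi-\eta)(p+qZ)}{1-rZ},
\]
and $1-rZ$ is of exact order $\delta$.

The other terms of $O$ are $o(1/\delta)$. Indeed, the only slowly convergent series has $w=\xi\tilde\eta$, and $w-1$ is of exact order $\delta^2$ by Eq.~(\ref{third}). Its terms contain $u({\bf v})$, which tends to zero, so its sum is $o(\delta^{-2})$. It is multiplied by $b^*(\eta)$, and $b^*(\eta)=O(\delta)$. The reason is that $e^*_{1/r}$ is the reversible measure of one walker, which is proportional to $r^i$ on both sides of the impurities.

Comparing the poles in Eq.~(\ref{key}), we find that at the end point
\begin{equation}
I_X=(r^{-h}+r'/r)\,I_B . \label{end}
\end{equation}

We now compute $I_X$ directly at this point. Here $e_\xi=1$ and $\Psi(i,j)=re(j)-e(i)$, with $e=e_{1/r}$. The increments $\pi_i=e(i)-e(i-1)$ obey $\pi_i=r_i\pi_{i+1}$, so that
\[
\pi_{h+1}=(1-r)r^{-h-1},\qquad \pi_1=(1-r)r'/r^2>0 .
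\]
The contact value $\Psi(\zeta-1,\zeta)$ vanishes for $\zeta>h$, and it changes by $(r-r_\zeta)\pi_{\zeta+1}$ from $\zeta$ to $\zeta+1$. Therefore
\begin{equation}
I_X=\sum_y\beta_y\Big\{\Psi(y-1,y+1)-(r'-r)\big[\pi_{h+1}{\mathbb P}_y(\zeta\le h)+\pi_1{\mathbb P}_y(\zeta\le0)\big]\Big\}, \label{direct}
\end{equation}
with $\beta_y=g_0C_{0y}+g_hC_{hy}$. The number $g_0$ does not depend on $h$, and $g_h=g_0+{\rm const}\cdot r^h$ for $h\ge2$. Also $C_{0y}$ does not depend on $h$ for $y\le h-2$, and $C_{hy}$ depends only on $y-h$.

Call a function of $h$ \emph{regular} if it has the form $K_1r^{-h}+K_2+O(e^{-ch})$ as $h\to\infty$. By Eq.~(\ref{end}), $I_X$ is regular. So are all the contributions to Eq.~(\ref{direct}) but one:
\begin{enumerate}
\item For $y\ge h$, $\Psi(y-1,y+1)$ is $r^{-h}$ times a function of $y-h$, and it is $O(r^{-y})$. For $0\le y<h$ it is a combination of $r^{-y}$ and $r^{-h}$ with coefficients independent of $h$. Since $C_{0y}=O(r^{2y})$, the sum $\sum\beta_y\Psi(y-1,y+1)$ is regular.

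\item A contact at $\zeta>h$ requires both walkers to reach $h$. Hence $\sum C_{0y}{\mathbb P}_y(\zeta\le h)={\rm const}+O(hr^{2h})$.

\item We have $\sum C_{hy}{\mathbb P}_y(\zeta\le h)={\rm const}+O(r^he^{-ch})$. The terms with $y>2h$ contribute $O(r^{2h})$. For the others, the impurity at $0$ matters only if the left walker reaches it and the contact still occurs at $\zeta>h$. The return of the left walker has probability $O(r^h)$. When it first reaches $0$, the right walker is above $h/2$ with probability $O(e^{-ch})$. If it is below $h/2$, its own return costs an independent factor $O(r^{h/2})$.

\item Walkers started at $y\le h/2$ reach $h$ with probability $O(r^{h/2})$. Hence $\sum C_{0y}{\mathbb P}_y(\zeta\le0)={\rm const}+O(e^{-ch})$.
\end{enumerate}
Since $(r'-r)\pi_1\ne0$, the remaining contribution
\[
\Theta_h=g_h\sum_yC_{hy}\,{\mathbb P}_y(\zeta\le0)
\]
must be regular as well. It tends to zero, because walkers started near $h$ are unlikely to travel as far as $0$ without contact. So $K_1=K_2=0$, and $\Theta_h=O(e^{-ch})$.

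But $\Theta_h\ge g_h{\mathbb P}_h(\zeta\le0)/p$, and this probability is not exponentially small. For any $\gamma\in(0,1)$, the left walker makes $\lfloor\gamma h\rfloor$ steps to the left before any other step occurs with probability at least $(p/2s)^{\gamma h}$. After that, with probability tending to one, both walkers follow their mean paths and first meet to the left of $0$. Taking $\gamma$ small gives the contradiction.

\medskip
\noindent{\bf Host without backward jumps:}
Let $q=0$, and choose the unit of time so that $p=1$. With $\varepsilon=\varepsilon(\xi)$ we have $1/\xi=1+\varepsilon$, $1/\eta=1-\varepsilon$ and $1/Z=1-\varepsilon^2$. For the single impurity $B$, the recursions give $p'e_\xi(-1)=s'+\varepsilon-q'\xi$ and
\[
p'e^*_\xi(0)=1,\qquad p'e_\xi^*(1)=s'+\varepsilon,\qquad p'e^*_\xi(2)=(s'+\varepsilon)/\xi-q' .
\]
Consequently
\begin{gather*}
\Psi(-1,1)=\frac{2\varepsilon}{p'}(1+q'Z),\qquad \Psi(-1,0)=\frac{2\varepsilon}{p'}(1-s'+2q'Z),\\
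\Psi^*(-1,1)=-\frac{2\varepsilon Z}{p'},\qquad \Psi^*(0,1)=\frac{2\varepsilon Z(s'-1)}{p'^2},\qquad \Psi^*(1,2)=-\frac{2\varepsilon Zq'(s'+1)}{p'^2}.
\end{gather*}
All other contact values of $\Psi$ and $\Psi^*$ vanish.

The data $\mu_\zeta-m$ equal $\alpha=(1-d')/p'\ne0$ at $\zeta=0$ and vanish elsewhere. A first-step analysis gives $u_B(-1,1)=\alpha/2$ and $u_B(0,2)=\alpha p'/[4(s'+1)]$. The only nonzero weight is $\beta_0=1/p'$. Equations~(\ref{in}) and (\ref{out}) become
\[
p'I_B=\Psi(-1,1)-\tfrac12\Psi(-1,0),\qquad
O_B=-\frac{\alpha\varepsilon Z}{p'}\Big(s'+1-\frac{q'}2\Big)\not\equiv0 .
\]

Now take $X=\{0,h\}$ with $h=5$. Walkers started near $0$ cannot reach $h$. Near each impurity, $\Psi$ and $\Psi^*$ are multiples of translates of the functions just listed. The factors for $\Psi$ are $A_B$ at $0$ and $Z^h$ at $h$. The factors for $\Psi^*$ are $1$ at $0$ and $A_BZ^{-h}$ at $h$. Every listed value of $\Psi^*$ is a constant times $\varepsilon Z$. Hence
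\[
O_X=(1+\kappa_1A_BZ^{-h})\,O_B,\qquad I_X=(Z^h+A_B)I_B-\kappa_2A_B\Psi(-1,0),
\]
where $\Psi$ is the function for $B$, $\kappa_1$ is a constant, and $\kappa_2={\mathbb P}_h(\zeta=0)/p'>0$.

Equation~(\ref{key}) reduces to $(1-\kappa_1)I_B=\kappa_2\Psi(-1,0)$. This makes $1+q'Z$ proportional to $1-s'+2q'Z$. Since $q'>0$, it requires $1-s'=2$, which is impossible. The proof of the theorem is complete.

\medskip
In conclusion, we have found all classes of bond disorder for which the current of the exclusion process on a ring is particle-hole symmetric. The known symmetry of the totally asymmetric model is the case $q/p=0$ of uniform bias. Uniform drift is the only other possibility. Symmetry of the mean current for two particles is thus enough to force symmetry of all current cumulants and relaxation rates at every filling. The number of impurities in (d) cannot be reduced, since a ring with at most two identical impurities coincides with its reversal. The theorem concerns classes of disorder: an individual sample outside the two classes can still be symmetric, for instance when it equals its reversal. Our argument also gives no bound on the size of the smallest ring that breaks the symmetry.

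\end{document}
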